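\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}[proposition]{Question}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\flip}{\mathrm{flip}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\cc}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\WP}{\cc{W[P]}}
\newcommand{\circsat}{\textup{CircuitSAT}}
\newcommand{\logcirc}{\textup{log-CircuitSAT}}
\newcommand{\logfeed}{\textup{log-FeedbackSAT}}
\newcommand{\logrec}{\textup{log-RecursiveSAT}}

\title{Superlinear Lower Bounds Without ETH}
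\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salamon and Wehar proved that multitape Turing machines cannot decide satisfiability of circuits with $m$ gates and $\log m$ inputs (\logcirc) in essentially-linear time, assuming the exponential time hypothesis (ETH). That hypothesis has since been refuted. We show that the weaker Satisfiability Hypothesis, which still stands, excludes time $n\cdot 2^{(\log n)^{1-\eps}}$ for every $\eps>0$. We also extend the earlier lower bound, under non-uniform $\cc{FPT}\ne\WP$, to circuits with as few as $\omega(\log\log m)$ inputs. If the circuits may have feedback, then these bounds hold for random access machines. If they may also have existential gates, then no hypothesis is needed and the exponent is optimal: a random access machine can decide the problem in $O(n^2)$ time, but not in $O(n^2/(\log n)^c)$ time for some constant $c$. We obtain unconditional bounds of the same tightness for the simulation preorder and for intersection non-emptiness of $k$ tree automata.
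\end{abstract}

\section{Introduction}
\subsection{Motivation}
The time hierarchy theorem provides problems in \cc{P} that need superlinear time, but it is difficult to prove that a given natural problem is among them. A simple candidate is \logcirc, the satisfiability problem for Boolean circuits with $m$ gates and at most $\log m$ inputs \cite{BG93,ADF95}. Exhaustive search takes quadratic time. Salamon and Wehar \cite{SW22} showed that an essentially-linear time Turing machine for this problem would refute ETH. Williams \cite{Wil24} developed this into a general theory of self-improvement for circuit analysis.

The lower bound has three limitations. First, ETH was refuted in October 2026 (see \cite{OpenAI26,MIT26}), so the theorem as stated no longer excludes any algorithm. Second, its proof compiles the supposed algorithm into a circuit. This is efficient for Turing machines, but is not known to be efficient for the random access machines (RAMs) on which algorithms are usually designed. Third, the bound is conditional and far from quadratic. We address the first limitation for \logcirc{} itself. We address the other two for extensions of it that exhaustive search still solves in quadratic time.

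\subsection{Our Contribution}
Throughout, logarithms are base 2, $n$ is the input length, and algorithms are deterministic. \emph{Essentially-linear} time means $O(n^{1+\eps})$ time for every $\eps>0$, and \emph{quasilinear} time means $n\cdot\polylog(n)$ time.

We write \logfeed{} for the extension of \logcirc{} in which circuits may contain cycles, and \logrec{} for the further extension in which a gate may quantify existentially over one input. The table lists our main lower bounds. The Satisfiability Hypothesis (SH) and the \WP{} hypothesis are stated in Subsection~\ref{sec:hyp}.

\begin{center}\small
\begin{tabular}{llllc}
Problem & Machine & Hypothesis & Excluded time & Theorem\\ \hline
\logcirc & Turing & SH & $n\,2^{(\log n)^{1-\eps}}$, all $\eps>0$ & \ref{thm:sh}\\
\logfeed & RAM & SH & $n\,2^{(\log n)^{1-\eps}}$, all $\eps>0$ & \ref{thm:sh}\\
\logfeed & RAM & \WP & $n^{1+\delta}$, some $\delta>0$ & \ref{thm:wp}\\
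\logrec & RAM & none & $n^2/(\log n)^c$, some $c$ & \ref{thm:uncond}
\end{tabular}
\end{center}

The conditional bounds come from a speed-up theorem that runs for a non-constant number of rounds (Theorem~\ref{thm:speedup}). Salamon and Wehar asked whether this is possible. One consequence is that a quasilinear time Turing machine for \logcirc{} would solve \circsat{} with $N$ inputs and $m$ gates in $2^{O(\sqrt{N\log N})}\poly(m)$ time (Theorem~\ref{thm:quasi}). Another is that the lower bound of \cite{SW22} is one case of a bound that holds down to $\omega(\log\log m)$ inputs (Theorem~\ref{thm:wp}). Proposition~\ref{prop:blackbox} shows that no black-box argument improves our trade-off without giving a new algorithm for \circsat{} outright.

The bounds for RAMs come from Theorem~\ref{thm:sim}. It represents $T$ steps of a RAM by a recursive circuit with $\polylog(T)$ gates and only $\log T+O(\log\log T)$ inputs. The leading constant $1$ is what makes the unconditional bounds tight. It also gives the exact exponent $2$ for the simulation preorder and the exact exponent $k$ for intersection non-emptiness of $k$ tree automata (Theorem~\ref{thm:automata}).

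The ideal result would be an unconditional quadratic lower bound for \logcirc{} itself on RAMs. We do not prove this. For acyclic circuits our bounds remain conditional and concern Turing machines.

\section{Background}
\subsection{Machine Models}
A RAM has a finite program, finitely many registers, and a memory of nonnegative integers. Initially a register holds $n$, the first $n$ cells hold the input bits, and the other cells hold zero. Addition, truncated subtraction, multiplication, integer division, bitwise operations, comparison and indirect addressing take one step each. An algorithm with time bound $T(n)\ge n$ may use only integers of $O(\log T(n))$ bits. This is the usual word RAM. Packing the input into words, or adding other word operations computable in polynomial time, changes only the powers of logarithms in our results.

Turing machines always have multiple tapes. We use their classical simulation by circuits.

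\begin{theorem}[\cite{PF79,Cook88}; see also \cite{SW22}]\label{thm:pf}
Fix a Turing machine. Given $n$ and $T\ge n$, one can construct in $T\cdot\polylog(T)$ time an acyclic circuit with $O(T\log T)$ gates that agrees with the machine on every $n$-bit input on which it halts within $T$ steps.
\end{theorem}

\subsection{Hypotheses After ETH}\label{sec:hyp}
The \emph{Satisfiability Hypothesis} of Stearns and Hunt \cite{SH90} says that for no $\eps>0$ can satisfiability of CNF formulas of length $L$ be decided in $O(2^{L^{1-\eps}})$ time. It is consistent with the algorithms that refute ETH, and it has been advocated as a replacement \cite{MIT26}.

The \emph{\WP{} hypothesis} says that there is no constant $c$ such that, for every fixed $K$, satisfiability of acyclic circuits with $m$ gates and $K\log m$ inputs is decidable in $O(m^c)$ time. This is the non-uniform version of $\cc{FPT}\ne\WP$ \cite{ADF95}. If it fails, then $k$-Clique can be solved for every fixed $k$ with an exponent independent of $k$.

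ETH implied both hypotheses. For the second, pad a circuit with $N$ inputs to $2^{N/K}$ gates. Neither hypothesis is known to be false, and neither depends on the choice between Turing machines and RAMs.

\subsection{Earlier Lower Bounds and Simulations}
Applying a satisfiability algorithm repeatedly to circuits that simulate it goes back to Paturi and Pudl\'ak \cite{PP10}, who studied success probability. Salamon and Wehar \cite{SW22} use a constant number of such rounds. From an essentially-linear time Turing machine for \logcirc{} they also deduce essentially-linear time algorithms for $k$-Clique, and they point out the connection with \WP. Williams \cite{Wil24} deduces $2^{o(N)}$ time algorithms for circuits with $N$ inputs and $2^{o(N)}$ gates, and treats counting, quantified, randomized and non-uniform versions. These conclusions remain meaningful after the refutation of ETH, but they do not contradict SH. Our speed-up theorem uses the same basic step.

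Heath, Kolesnikov and Ostrovsky \cite{HKO23} and Heath \cite{Heath23} showed that circuits with cycles simulate RAMs with polylogarithmic overhead. We borrow two of their ideas: storing the memory as a tree of records that are each read once, and routing requests by their address bits as they arrive. We give a self-contained construction because we need the circuit to have a very succinct description.

Unconditional bounds $n^{\Omega(k)}$ are known for pebble games \cite{AIK84}, for intersections of $k$ tree automata \cite{SwW15}, and, also on RAMs, for Weisfeiler--Leman equivalence \cite{OpenAIWL}. Closest to Section~\ref{sec:uncond} is the recent work of Balasubramanian and Majumdar \cite{BM26}, who exclude $O(n^{2-\eps})$ time for pushdown reachability on Turing machines. They describe Turing machine computations by ``relation programs'' over strings of $\log T+O(1)$ bits, and then split these strings into equal parts. Our flip circuits play the same role, and Section~\ref{sec:uncond} has the same outline. The difference is that our simulation handles random access. For the simulation preorder, Groote and Martens \cite{GM24} proved a quadratic lower bound conditional on the strong exponential time hypothesis.

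\section{Time-Witness Trade-offs}
\subsection{Circuits with Feedback and Quantifiers}

\begin{definition}
A \emph{recursive circuit} with inputs $y_0,\dots,y_{k-1}$ is a list of gates, one of which is the output. Each gate is a constant, a literal, or of the form
\[
 g\wedge g',\qquad g\vee g',\qquad\text{or}\qquad \exists y_i\; g,
\]
where $g$ and $g'$ are arbitrary gates of the list. The gates denote the functions $\bits^k\to\bits$ that form the least solution of these monotone equations. The circuit is \emph{satisfiable} if its output is not identically zero. A \emph{feedback circuit} is a recursive circuit without existential gates.
\end{definition}

The problems \logrec{} and \logfeed{} ask whether such a circuit, with $m$ gates and at most $\log m$ inputs, is satisfiable. By De Morgan's laws, every ordinary circuit becomes an acyclic feedback circuit with a constant factor more gates. We always put ordinary circuits in this form. Gates are encoded by records of equal length, so that $n=\Theta(m\log m)$, and the records for the two constants differ in a single bit.

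A recursive circuit is a system of $m2^k$ Boolean equations of fan-in two. Propagating ones, as for Horn formulas \cite{DG84}, finds the least solution in time linear in the number of equations. Hence all three problems are decidable in $O(n^2)$ time on a RAM.

We identify an assignment to $d$ inputs with a \emph{position} $p\in[0,2^d)$, whose bit $p_i$ has weight $2^i$. A \emph{flip circuit} is a feedback circuit that may also use gates $\flip_i\,g$, where $(\flip_i\,g)(p)=g(p\oplus 2^i)$. Each flip gate can be replaced by a constant number of gates of a recursive circuit, since
\begin{equation}\label{eq:flip}
 \flip_i\,g=\bigl(p_i\wedge\exists p_i\,(\neg p_i\wedge g)\bigr)\vee\bigl(\neg p_i\wedge\exists p_i\,(p_i\wedge g)\bigr).
\end{equation}
Flip gates can also shift a function by one position. Put $\dec_d\,g=g$ and
\begin{equation}\label{eq:dec}
 \dec_i\,g=(p_i\wedge\flip_i\,g)\vee(\neg p_i\wedge\flip_i\,\dec_{i+1}\,g)\qquad(i<d).
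\end{equation}
Downward induction on $i$ gives $(\dec_i\,g)(p)=g(p-2^i\bmod 2^d)$.

\begin{lemma}[Expansion Lemma]\label{lem:expand}
Given a flip circuit with $s$ gates and $d$ inputs, and a choice of $j$ inputs, a RAM can construct a flip circuit on the other $d-j$ inputs that has a gate computing $g(u,\cdot)$ for each original gate $g$ and each $u\in\bits^j$. It has $s2^j$ gates and takes $s2^j\poly(d+\log s)$ time to construct.
\end{lemma}
\begin{proof}
Make a copy $(g,u)$ of each gate for each $u$. A literal of a chosen input becomes a constant. A flip of a chosen input becomes a wire from the copy with that bit of $u$ changed. All other gates refer to copies with the same $u$. The underlying system of Boolean equations is unchanged.
\end{proof}

\subsection{Simulating Random Access Machines Using Circuits}
We first replace the memory of a RAM by the ability to look up each earlier state at most once. For $x\in\bits^n$, write $x=x_0\cdots x_{n-1}$ and put $x_t=0$ for $t\ge n$.

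\begin{definition}
A \emph{recall computation} of length $\tau$ on $x$, with step function $F$, is a sequence of states $q_0,\dots,q_\tau$, which are bit strings of equal length. For $t<\tau$, a fixed field of $q_t$ holds an \emph{address} $a_t$, and
\[
 q_{t+1}=F(q_t,r_t,x_t).
\]
Here either $a_t\le t$ and $r_t=q_{a_t}$, or $a_t=\tau+t$ and $r_t$ is the zero string. The addresses $a_0,\dots,a_{\tau-1}$ must be distinct.
\end{definition}

\begin{lemma}[Recall Lemma]\label{lem:recall}
Fix a RAM $M$. Given $n$, $T\ge n$ and $w\ge\log(2T)$, one can compute in $\poly(w)$ time a power of two $\tau=\Theta(Tw)$, a state $q_0$, and an acyclic circuit for $F$ with the following property. If $M$ halts on $x\in\bits^n$ within $T$ steps and uses only integers of at most $w$ bits, then $q_0$ and $F$ generate a recall computation on $x$, and the first bit of $q_\tau$ is $1$ exactly when $M$ accepts.
\end{lemma}
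\begin{proof}
A state holds the current time, the registers and program counter of $M$, and $O(w^2)$ bits of workspace. A step that needs no lookup uses the address $\tau+t$.

Represent the memory of $M$ by a binary tree of depth $w$, where a missing subtree stands for zeros. Each node is stored in a designated field of one state and is referred to by the time of that state. A leaf contains an integer, and an inner node contains references to its children. The current state contains a reference to the root.

To read or write a memory cell, recall the existing nodes on the path from the root to its leaf, and keep them in the workspace. Then create a new copy of the entire path, one node per step, starting at the leaf. Each new inner node refers to its new child and to its old child off the path. The recalled nodes are no longer in the tree, so they are never recalled again. An access takes $O(w)$ steps.

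To load the input, let $q_{t+1}$ record $x_t$ for $t<n$. These states hold no nodes. Recall each of them once and write its bit to memory. Then simulate $M$, and keep its verdict until time $\tau$. This takes $O(Tw)$ steps in total. Every step is computed by a circuit that can be built in $\poly(w)$ time.
\end{proof}

Next we route the lookups. Let $2\tau=2^d$, so that addresses are positions. A \emph{$j$-block} is the set of the $2^{d-j}$ positions with given $j$ leading bits. We call the lookup at time $t<\tau$ \emph{request $t$}.

For $0\le j\le d$, let $\pi_j(t)$ be the position in the $j$-block of $a_t$ whose offset in the block is the number of $t'<t$ with $a_{t'}$ in that block. This offset is less than $2^{d-j}$ because the addresses are distinct. The map $\pi_j$ is injective, and it fills an initial segment of each $j$-block in order of time. Moreover,
\[
 \pi_0(t)=t\qquad\text{and}\qquad\pi_d(t)=a_t.
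\]
For $j<d$, let $b_j(t)$ be the $(j+1)$st leading bit of $a_t$. For $0\le e\le d$, let $\rho_{j,e}(t)$ be obtained from $\pi_j(t)$ by replacing its lowest $e$ bits with those of $\pi_{j+1}(t)$. As $e$ increases, request $t$ moves from $\pi_j(t)$ to $\pi_{j+1}(t)$ one bit at a time. The next lemma is the standard argument for packing on a butterfly network \cite{Lei92}.

\begin{lemma}[Routing Lemma]\label{lem:route}
If $t<t'$ and $b_j(t)=b_j(t')$, then $\rho_{j,e}(t)\ne\rho_{j,e}(t')$ for every $e$.
\end{lemma}
\begin{proof}
Suppose that the two positions are equal. Both $\pi_j(t)$ and $\pi_{j+1}(t)$ lie in the $j$-block of $a_t$, so $\rho_{j,e}(t)$ does too. Hence $a_t$ and $a_{t'}$ lie in the same $j$-block, and therefore in the same $(j+1)$-block. Counting the requests at times in $[t,t')$ with addresses in these two blocks gives
\[
 0<\pi_{j+1}(t')-\pi_{j+1}(t)\le\pi_j(t')-\pi_j(t)<2^e.
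\]
The last inequality holds because $\pi_j(t)$ and $\pi_j(t')$ agree outside their lowest $e$ bits. But $\pi_{j+1}(t)$ and $\pi_{j+1}(t')$ agree in their lowest $e$ bits, so their difference is a multiple of $2^e$. This is a contradiction.
\end{proof}

\begin{theorem}[Simulation Theorem]\label{thm:sim}
Fix a RAM $M$. Given $n$, $T\ge n$ and $w\ge\log(2T)$, one can construct in $\poly(w)$ time a flip circuit with $\poly(w)$ gates and
\[
 d=\log T+\log w+O(1)
\]
inputs, in which two gates $X$ and $\overline X$ are left unspecified. It has the following property. Suppose that $M$ halts on $x\in\bits^n$ within $T$ steps and uses only integers of at most $w$ bits. Set $X(p)=x_p$ and $\overline X(p)=1-x_p$. Then the output is $1$ at $p=2^{d-1}$ exactly when $M$ accepts $x$, and it is $0$ at every other position.
\end{theorem}
\begin{proof}
Take the recall computation of Lemma~\ref{lem:recall}, with $2\tau=2^d$. We describe an array of cells and rules for filling them, and then translate the rules into gates.

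\medskip\noindent\emph{Cells.} Every position $p$ has the following cells. Some have an \emph{intended content}.
\begin{itemize}
\item $Q(p)$ has intended content $q_p$ if $p\le\tau$.
\item $R_j(p)$, for $j\le d$, has intended content $a_t$ if $p=\pi_j(t)$.
\item $K_j(p)$, for $j<d$, has an intended content if all positions before $p$ in its $j$-block are in the image of $\pi_j$. This content is $(c_0,c_1)$, where $c_b$ counts those positions $\pi_j(t)$ with $b_j(t)=b$.
\item $H_{j,b,e}(p)$, for $j<d$, $b\in\bits$ and $e\le d$, has intended content $(a_t,\pi_{j+1}(t))$ if $p=\rho_{j,e}(t)$ and $b=b_j(t)$.
\item Each $R$-cell or $H$-cell $v$ has a reply cell $v^*$. Its intended content is $r_t$ if $v$ belongs to request $t$.
\end{itemize}
By Lemma~\ref{lem:route} and the injectivity of $\pi_j$, no cell has two intended contents.

\medskip\noindent\emph{Rules.} Cells start empty. A rule applies only when all cells that it reads are filled.
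\begin{enumerate}
\item Fill $Q(0)$ with $q_0$. For $1\le p\le\tau$, fill $Q(p)$ with
\[
 F\bigl(Q(p-1),\,R_0(p-1)^*,\,x_{p-1}\bigr).
\]
\item For $p<\tau$, fill $R_0(p)$ with the address in $Q(p)$.
\item If $p$ is first in its $j$-block, fill $K_j(p)$ with $(0,0)$. Otherwise fill it with $K_j(p-1)$ after incrementing $c_b$, where $b$ is the $(j+1)$st leading bit of the address in $R_j(p-1)$.
\item Suppose that $R_j(p)$ holds $a$, with $(j+1)$st leading bit $b$, and $K_j(p)$ holds $(c_0,c_1)$. Fill $H_{j,b,0}(p)$ with $(a,\pi)$, where $\pi$ has offset $c_b$ in the $(j+1)$-block of $a$.
\item Suppose that $e<d$ and $H_{j,b,e}(p)$ holds $(a,\pi)$. Copy this to $H_{j,b,e+1}(p')$, where $p'\in\{p,p\oplus2^e\}$ agrees with $\pi$ in the bit of weight $2^e$.
\item If $H_{j,b,d}(p)$ holds $(a,\pi)$, fill $R_{j+1}(p)$ with $a$.
\item If $R_d(p)$ is filled, fill $R_d(p)^*$ with $Q(p)$ when $p<\tau$, and with zero when $p\ge\tau$.
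\item Whenever one of rules 4--6 passes a request from an $R$-cell or $H$-cell $u$ to a cell $v$, copy $v^*$ to $u^*$.
\end{enumerate}

The rules are \emph{sound}: a rule that reads intended contents writes the intended content of its target. For rule 4, this holds because the earlier positions of the $j$-block belong to exactly the earlier requests with addresses in that block, so $\pi=\pi_{j+1}(t)$. For the other rules it is immediate from the definitions.

The rules also fill $Q(\tau)$. Suppose inductively that $Q(0),\dots,Q(t)$ are filled, where $t<\tau$, as are all $R$-cells and $H$-cells of requests before $t$. Rule 2 fills $R_0(t)$. For each $j<d$, the positions before $\pi_j(t)$ in its $j$-block belong to earlier requests, so rule 3 fills $K_j(\pi_j(t))$. Rules 4--6 therefore carry request $t$ to $R_d(a_t)$. Since $a_t\le t$ or $a_t\ge\tau$, rule 7 supplies the reply. Rule 8 carries it back to $R_0(t)^*$, and rule 1 fills $Q(t+1)$.

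\medskip\noindent\emph{Gates.} There are $O(d^2)$ kinds of cells, each holding $\poly(w)$ bits. For each kind $v$, each bit index $i$ and each $\beta\in\bits$, introduce a gate $v_{i,\beta}$, called a \emph{rail}. Its value at $p$ is meant to say that $v(p)$ is filled and has $\beta$ as bit $i$.

The rules form $O(d^2)$ schemes. Each scheme writes one kind of cell at a position $p$, under some condition, and reads at most three cells at positions $p$, $p-1$ or $p\oplus2^e$. Flip gates and \eqref{eq:dec} make the rails of these cells available at $p$, and likewise $X(p-1)$ and $\overline X(p-1)$. For each scheme, take an acyclic circuit of size $\poly(w)$ that computes its condition, each bit to be written, and the complement of each such bit. Push all negations to the inputs, and feed this circuit with the literals of $p$ and the shifted gates. Conjoin each computed bit or complement with the condition, and with $u_{0,0}\vee u_{0,1}$ for each cell $u$ that is read. Define $v_{i,\beta}$ as the disjunction of the corresponding results over all schemes that write $v$.

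Every cycle passes through a rail. Set the rails according to the intended contents, with both rails zero in cells that have none, and evaluate the other gates from them. By soundness, the right-hand side of each rail's equation is at most the value assigned to the rail. The least solution therefore lies below this assignment. Conversely, induction on rule applications shows that the rails spelling the content of a filled cell are $1$ in the least solution. Hence the rails of $Q$ at position $\tau$ spell exactly $q_\tau$. Take as output the conjunction of $Q_{0,1}$ with the test $p=\tau$.
\end{proof}

We recover the simulation of \cite{HKO23,Heath23} in the form that we need.

\begin{corollary}\label{cor:ram}
Fix a RAM algorithm. Given $n$ and its time bound $T\ge n$, a RAM can construct in $T\cdot\polylog(T)$ time a feedback circuit with $T\cdot\polylog(T)$ gates that agrees with the algorithm on $n$-bit inputs.
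\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:sim} with $w=O(\log T)$ and expand all $d$ inputs as in Lemma~\ref{lem:expand}. No flip gates remain. Replace the copies of $X$ and $\overline X$ at $p$ by the literals $x_p$ and $\neg x_p$, or by constants when $p\ge n$. The new output is the copy of the output at $2^{d-1}$.
\end{proof}

\subsection{Speed-up Theorem}
We consider two \emph{settings}. In the first, circuits are acyclic and machines are Turing machines. In the second, circuits are feedback circuits and machines are RAMs. By Theorem~\ref{thm:pf} and Corollary~\ref{cor:ram}, the circuits of each setting simulate its machines with polylogarithmic overhead.

Call a nondecreasing integer function $f$ \emph{admissible} if $0\le f(\ell)\le\ell$ and $f(\ell)$ is computable in $\poly(\ell)$ time.

\begin{theorem}[Speed-up Theorem]\label{thm:speedup}
Let $\kappa$ and $h$ be admissible. Suppose that, in one of the settings, a machine decides satisfiability of circuits with $2^\ell$ gates and at most $\kappa(\ell)$ inputs in time $2^{\ell+h(\ell)}\poly(\ell)$. Then there is a positive integer $c$ such that the following holds with
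\[
 g(\ell)=h(2\ell)+c\lceil\log\ell\rceil.
\]
Given $\ell\ge2$ and an integer $0\le r\le\ell/g(\ell)$, a RAM can decide satisfiability of circuits of that setting with at most $2^\ell$ gates and at most $r\kappa(\ell)$ inputs in time $2^{\ell+rg(\ell)}\poly(\ell)$.
\end{theorem}
\begin{proof}
Let $A$ be the assumed machine, and put $\lambda_i=\ell+ig(\ell)$. Then $\ell\le\lambda_i\le2\ell$ for $0\le i\le r$. We construct circuits $C_0,\dots,C_r$ that are all satisfiable or all unsatisfiable, where $C_i$ has $2^{\lambda_i}$ gates and $(r-i)\kappa(\ell)$ inputs. The circuit $C_0$ is the given one, padded with unused gates and inputs.

For $i<r$, split the inputs of $C_i$ into a group $y$ of $\kappa(\ell)$ inputs and the remainder $z$. For an assignment to $z$, let $C_i[z]$ be obtained by replacing the literals of $z$ with constants. It has $2^{\lambda_i}$ gates and at most $\kappa(\lambda_i)$ inputs, so $A$ decides whether it is satisfiable. The length of its encoding does not depend on $z$, and each bit of the encoding is either a constant or a literal of $z$.

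Construct the circuit that simulates $A$ on inputs of this length, and substitute those constants and literals for its inputs. The result is a circuit of the same setting that computes $z\mapsto\exists y\;C_i(y,z)$. Its number of gates and its construction time are at most
\[
 2^{\lambda_i+h(\lambda_i)}\poly(\lambda_i)\le2^{\lambda_i+h(2\ell)+c\lceil\log\ell\rceil}=2^{\lambda_{i+1}}
\]
for a suitable $c$. The same machine $A$ is used in every round, so $c$ does not depend on $i$. Pad the result to obtain $C_{i+1}$.

The circuit $C_r$ has no inputs, and we evaluate it. There are at most $\ell$ rounds, each taking at most $2^{\lambda_r}\poly(\ell)$ time.
\end{proof}

\section{Superlinear Conditional Lower Bounds}
Acyclic circuits belong to both settings. In either setting, therefore, Theorem~\ref{thm:speedup} yields an algorithm for ordinary \circsat.

\subsection{SH-hardness}

\begin{theorem}\label{thm:sh}
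Let $0<a\le1$ and $0<\eps<1$ be rational. Suppose that, in one of the settings, satisfiability of circuits with $m$ gates and $k=\lfloor(\log m)^a\rfloor$ inputs is decidable in $m\cdot2^{O(k^{1-\eps})}$ time. Then \circsat{} with $N$ inputs and $m$ gates is decidable in time
\[
 2^{O(N^{1/(1+a\eps)})}\poly(m),
\]
and SH is false. In particular, under SH there is no $\eps>0$ for which a Turing machine decides \logcirc, or a RAM decides \logfeed, in $O(n\cdot2^{(\log n)^{1-\eps}})$ time.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:speedup} with $\kappa(\ell)=\lfloor\ell^a\rfloor$ and an admissible $h(\ell)=O(\ell^{a(1-\eps)})$. Then $g(\ell)=O(\ell^{a(1-\eps)})$. Taking $r=\lfloor\ell/g(\ell)\rfloor$, we handle
\[
 r\kappa(\ell)=\Omega(\ell^{1+a\eps})
\]
inputs in $2^{2\ell}\poly(\ell)$ time. Choose $\ell$ to be the maximum of $\lceil\log m\rceil$ and a sufficiently large constant multiple of $N^{1/(1+a\eps)}$. This gives the stated time. A CNF formula of length $L$ is a circuit with at most $L$ inputs and $O(L)$ gates, so SH fails. For the last claim, take $a=1$, decrease $\eps$ to a rational in $(0,1)$, and use $n=\Theta(m\log m)$.
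\end{proof}

Exhaustive search costs about $2^k$ per gate. Under SH, the exponent $1-\eps$ in this theorem is thus sharp for every $a$.

\begin{theorem}\label{thm:quasi}
If a Turing machine decides \logcirc, or a RAM decides \logfeed, in quasilinear time, then \circsat{} with $N$ inputs and $m$ gates is decidable in $2^{O(\sqrt{N\log N})}\poly(m)$ time.
\end{theorem}
\begin{proof}
Take $\kappa(\ell)=\ell$, $h=0$ and $r=\lfloor\ell/g(\ell)\rfloor$. Theorem~\ref{thm:speedup} handles $\Omega(\ell^2/\log\ell)$ inputs in $2^{2\ell}\poly(\ell)$ time. It suffices to take $\ell=O(\log m+\sqrt{N\log N})$.
\end{proof}

\begin{remark}
Salamon and Wehar suggested that, if linear time with $\log n$ witness bits can be simulated in $O(n\log n)$ deterministic time, then $\cc{NTIME}(n)\subseteq\cc{DTIME}(2^{\sqrt n})$. Turing machines evaluate circuits in quasilinear time \cite{Pip77}, so by padding this premise puts \logcirc{} in quasilinear time. Theorem~\ref{thm:quasi} then gives $\cc{NTIME}(n)\subseteq\cc{DTIME}(2^{O(\sqrt{n\log n})})$. This confirms their suggestion up to a factor $O(\sqrt{\log n})$ in the exponent.
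\end{remark}

\subsection{Hardness for W[P] and k-Clique}

\begin{theorem}\label{thm:wp}
Let $\kappa$ be admissible, with $\kappa(\ell)=\omega(\log\ell)$ and $\kappa(2\ell)=O(\kappa(\ell))$. Under the \WP{} hypothesis there is a $\delta>0$ such that, in both settings, satisfiability of circuits with $m=2^\ell$ gates and $\kappa(\ell)$ inputs is not decidable in $O(m\cdot2^{\delta\kappa(\ell)})$ time. In particular, no RAM decides \logfeed{} in $O(n^{1+\delta'})$ time, for some $\delta'>0$.
\end{theorem}
\begin{proof}
Suppose that no such $\delta$ exists. Choose an integer $B\ge1$ with $\kappa(2\ell)\le B\kappa(\ell)$ for large $\ell$. Given a positive integer $K$, apply Theorem~\ref{thm:speedup} to the algorithm for $\delta=1/(4BK)$, with $h=\lfloor\delta\kappa\rfloor$. For large $\ell$,
\[
 g(\ell)\le\frac{\kappa(\ell)}{4K}+c\lceil\log\ell\rceil\le\frac{\kappa(\ell)}{2K}\le\ell.
\]
Hence $r=\lfloor\ell/g(\ell)\rfloor$ satisfies $r\kappa(\ell)\ge K\ell$. Circuits with $m$ gates and $K\log m$ inputs can then be tested in $O(m^3)$ time for every fixed $K$, contrary to the hypothesis. For the last claim, take $\kappa(\ell)=\ell$ and $0<\delta'<\delta$.
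\end{proof}

The case $\kappa(\ell)=\ell$ of the first setting is the bound that follows from \cite{SW22,Wil24}. The theorem reaches down to the point where exhaustive search becomes quasilinear, namely $O(\log\log m)$ inputs. The result of \cite{SW22} on $k$-Clique also has a counterpart for RAMs.

\begin{theorem}\label{thm:clique}
If \logfeed{} is decidable in essentially-linear time on RAMs, then so is $k$-Clique for every fixed $k$, with time measured in the length of the graph's adjacency lists.
\end{theorem}
\begin{proof}
For a graph with $v$ vertices, build a circuit with $k\lceil\log v\rceil$ inputs that name $k$ vertices. It compares each pair of named vertices with each edge, and accepts if all pairs are edges. After padding, it has $2^\ell=O(k^2n)$ gates with $2^\ell\ge v$. For a rational $0<\eps<1/(3k)$, apply Theorem~\ref{thm:speedup} with $\kappa(\ell)=\ell$, $h(\ell)=\lfloor\eps\ell\rfloor$ and $r=k$. For large $\ell$ we have $g(\ell)\le3\eps\ell$, so the time is $n^{1+3k\eps}\polylog(n)$.
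\end{proof}

\subsection{Horn Backdoors}
The bounds for RAMs can be stated without circuits. A \emph{Horn backdoor} of a CNF formula is a set of variables such that every clause has at most one positive literal outside the set. Lampis \cite{Lam24} related satisfiability with such a backdoor to \circsat, up to polynomial factors in the formula size. Here the factors are polylogarithmic.

\begin{corollary}
Consider satisfiability of a 3-CNF formula with $m$ clauses, given with a Horn backdoor of at most $\log m$ variables. On a RAM, SH excludes time $O(n\cdot2^{(\log n)^{1-\eps}})$ for every $\eps>0$, and the \WP{} hypothesis excludes time $O(n^{1+\delta})$ for some $\delta>0$.
\end{corollary}
\begin{proof}
We reduce from \logfeed{} in quasilinear time. A linear time RAM can test, given a feedback circuit $C$ and an assignment $y$, whether $C(y)=0$. Apply Corollary~\ref{cor:ram} to this RAM and fix the bits of $C$. We obtain a feedback circuit $C'$ of quasilinear size with $C'(y)=1-C(y)$.

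Introduce a variable for each gate of $C'$. Write clauses of width at most three saying that a gate is true whenever its defining expression is true, and a clause saying that the output is false. The inputs $y$ form a Horn backdoor. For fixed $y$, the formula is satisfiable exactly when the output is false in the least solution, that is, when $C(y)=1$. Pad the formula if necessary, and apply Theorems~\ref{thm:sh} and~\ref{thm:wp}.
\end{proof}

\subsection{Limits of Black-Box Arguments}
The proof of Theorem~\ref{thm:speedup} uses the assumed algorithm only by placing copies of it inside circuits. We can model such arguments with an oracle.

Fix an admissible $h\ge1$. A \emph{call of level $\lambda\ge1$} receives a description, of length $2^{O(\lambda)}$, of an acyclic circuit with at most $\lambda$ inputs and cost at most $2^\lambda$. It reports whether the circuit is satisfiable, and it costs $2^{\lambda+h(\lambda)}$. Invalid descriptions receive the answer no. Calls may be made by machines, and may occur as gates of the queried circuits. Ordinary steps and gates cost $1$. Put $\beta(L)=\max_{1\le\lambda\le L}\lambda/h(\lambda)$.

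\begin{proposition}\label{prop:blackbox}
A computation of cost at most $2^L$ can be simulated without the oracle in $2^{O(L\beta(L))}$ time.
\end{proposition}
\begin{proof}
Answer each call recursively by exhaustive search. A call of level $\lambda$ takes $2^{O(\lambda)}$ time and makes at most $2^{2\lambda}$ further calls, each of a level $\mu$ with $\mu+h(\mu)\le\lambda$. Let $\lambda_1,\lambda_2,\dots$ be the levels in a chain of nested calls, and put $\lambda_0=L$. For $i\ge1$,
\[
 \lambda_i\le\beta(L)\,h(\lambda_i)\le\beta(L)(\lambda_{i-1}-\lambda_i).
\]
The levels in any chain thus sum to at most $L\beta(L)$. Since $\beta(L)\ge1$, the total time is $2^{O(L\beta(L))}$.
\end{proof}

For $h(\lambda)=\lceil\eps\lambda\rceil$, the simulation has polynomial overhead. An argument of this kind that derived an $n^{1+\eps}$ lower bound from SH would therefore refute SH outright. For $h(\lambda)=\Theta(\log\lambda)$, the simulation takes $2^{O(L^2/\log L)}$ time. Improving the exponent in Theorem~\ref{thm:quasi} to $o(\sqrt{N\log N})$ in this way would therefore give an unconditional $2^{o(N)}$ time algorithm for circuits of polynomial size.

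\section{Tight Unconditional Lower Bounds}\label{sec:uncond}
\subsection{log-RecursiveSAT Decision Problem}
We combine Theorem~\ref{thm:sim} with the usual diagonalization over RAM programs \cite{CR73}. In this section $\nu$ is the input length for the diagonal language, and $n$ is the length of the instance produced from it.

\begin{lemma}\label{lem:diag}
There is a language $D$ with the following properties.
\begin{enumerate}
\item No RAM decides $D$ in $o(2^\nu)$ steps using integers of $O(\nu)$ bits.
\item Given $x\in\bits^\nu$, one can construct in $\poly(\nu)$ time a flip circuit $S_x$ with $d=\nu+O(\log\nu)$ inputs. Its output is $1$ at $2^{d-1}$ exactly when $x\in D$, and is $0$ at all other positions.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be a RAM that parses $x$ as a RAM program followed by padding, and simulates that program on $x$. It stops after $2^\nu$ simulated steps, or as soon as an integer exceeds $\nu^2$ bits. It accepts exactly when the program rejects within these limits. Let $D$ be the language of $U$. A program with the resources in the first claim stays within the limits on sufficiently long paddings of itself, and disagrees with $D$ there.

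The machine $U$ takes $2^\nu\poly(\nu)$ steps and uses integers of $O(\nu^2)$ bits. Apply Theorem~\ref{thm:sim} with these bounds. Implement $X$ as the disjunction of the tests $p=i$ over all $i$ with $x_i=1$, and implement $\overline X$ by De Morgan's laws. This adds $O(\nu d)$ gates.
\end{proof}

\begin{theorem}\label{thm:uncond}
There is a constant $c$ such that no RAM decides \logrec{} in $O(n^2/(\log n)^c)$ time.
\end{theorem}
\begin{proof}
Given $x\in\bits^\nu$, apply Lemma~\ref{lem:expand} to the leading $\lceil d/2\rceil$ inputs of $S_x$. Take as output the copy of the output gate indexed by the leading bits of $2^{d-1}$, and eliminate flip gates using \eqref{eq:flip}. The resulting recursive circuit has at least $2^{\lceil d/2\rceil}$ gates and has $\lfloor d/2\rfloor$ inputs, so it is an instance of \logrec. It is satisfiable exactly when $x\in D$.

For some constant $b$, the length of this instance and the time to construct it are $O(2^{\nu/2}\nu^b)$. Put $c=2b+1$. An algorithm with the stated running time would decide $D$ in
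\[
 O\bigl(2^{\nu/2}\nu^b+2^\nu\nu^{2b}/\nu^c\bigr)=o(2^\nu)
\]
steps, using integers of $O(\nu)$ bits. This contradicts Lemma~\ref{lem:diag}.
\end{proof}

\subsection{Tree Automata and the Simulation Preorder}
Intersection non-emptiness asks whether some finite tree is accepted by all of $k$ given tree automata. Over a fixed ranked alphabet, the product construction solves it in $O(n^k)$ time.

The simulation preorder on labelled transition systems is defined by a game on pairs of states. Spoiler takes a transition from the first state, and Duplicator must answer with an equally labelled transition from the second. The first state is simulated by the second unless Spoiler can force a round in which Duplicator has no answer. This is decidable in $O(n^2)$ time \cite{BP95,HHK95}.

\begin{theorem}\label{thm:automata}
For every fixed $k\ge2$ there is a constant $c_k$ such that no RAM decides intersection non-emptiness of $k$ deterministic top-down tree automata in $O(n^k/(\log n)^{c_k})$ time. There is also a constant $c$ such that no RAM decides whether one given state is simulated by another in $O(n^2/(\log n)^c)$ time. Both statements hold over fixed alphabets.
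\end{theorem}
\begin{proof}
Use an alphabet with a binary symbol \textsf{and}, unary symbols \textsf{left}, \textsf{right} and \textsf{flip}, and a nullary symbol \textsf{leaf}. Divide the inputs of $S_x$ into $k$ groups of size at most $\lceil d/k\rceil$. Automaton $i$ has states $(g,u)$, where $g$ is a gate and $u$ is an assignment to group $i$. It starts at the output gate with its part of the position $2^{d-1}$. Its only transitions are the following.
\begin{itemize}
\item If $g=g_1\wedge g_2$, then on \textsf{and} it sends $(g_1,u)$ and $(g_2,u)$ to the children.
\item If $g=g_1\vee g_2$, then it moves to $(g_1,u)$ on \textsf{left} and to $(g_2,u)$ on \textsf{right}.
\item If $g=\flip_j\,g_1$, then on \textsf{flip} it moves to $(g_1,u')$. Here $u'$ is $u$ with input $j$ flipped if that input is in group $i$, and $u'=u$ otherwise.
\item It accepts \textsf{leaf} if $g$ is the constant $1$, a literal outside group $i$, or a literal in group $i$ that $u$ satisfies.
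\end{itemize}
At every node of a tree, the automata agree on the gate and jointly hold a position. A tree is accepted by all of them exactly when it is a derivation of the value $1$ for the output at $2^{d-1}$. A finite derivation exists exactly when this value is $1$ in the least solution, that is, when $x\in D$. The automata have length and construction time $O(2^{\nu/k}\nu^b)$ for some constant $b$. As in Theorem~\ref{thm:uncond}, the choice $c_k=kb+1$ gives the first claim.

For the second claim, take the two automata $A$ and $B$ obtained for $k=2$. We build transition systems whose labels are the five symbols and the numbers $1$ and $2$. For each transition of $A$ from $s$ on a symbol $\sigma$ to children $s_1,\dots,s_r$, where $0\le r\le2$, Spoiler's system has a new state $s^\sigma$ and transitions
\[
 s\xrightarrow{\sigma}s^\sigma,\qquad s^\sigma\xrightarrow{i}s_i\quad(1\le i\le r).
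\]
Duplicator's system has a state $\top$ with a loop for every label. If $B$ has no transition from $t$ on $\sigma$, add $t\xrightarrow{\sigma}\top$. If it has one, with children $t_1,\dots,t_r$, then for each $1\le i\le r$ add a new state $t^{\sigma,i}$ and transitions
\[
 t\xrightarrow{\sigma}t^{\sigma,i},\qquad t^{\sigma,i}\xrightarrow{i}t_i,\qquad t^{\sigma,i}\xrightarrow{3-i}\top.
\]
To win from $(s,t)$, Spoiler must choose a symbol on which both automata have a transition, since Duplicator otherwise reaches $\top$. If the symbol is \textsf{leaf}, Duplicator has no answer. Otherwise Duplicator selects a child $i$, Spoiler must play $i$ to avoid $\top$, and the game continues from $(s_i,t_i)$. Thus Spoiler wins exactly when some finite tree is accepted from both $s$ and $t$. The systems have size linear in that of the automata, so the second claim follows.
\end{proof}

\section{Conclusion}
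A superlinear lower bound for \logcirc{} survives the refutation of ETH, since SH suffices for the bound in Theorem~\ref{thm:sh}. Allowing feedback carries the conditional bounds over to RAMs. Allowing existential gates as well removes the hypothesis and determines the time complexity up to a polylogarithmic factor. Two questions about the original problem remain.

\begin{question}
Does the \WP{} hypothesis exclude essentially-linear time RAM algorithms for \logcirc? This is the surviving form of a question of Salamon and Wehar. By Theorem~\ref{thm:wp}, it would suffice to reduce \logfeed{} to \logcirc{} in essentially-linear time.
\end{question}

\begin{question}
Is there an unconditional $n^{1+\delta}$ lower bound for \logcirc{} on Turing machines? The problem is in nondeterministic quasilinear time, so such a bound would also exclude essentially-linear time Turing machines for SAT. Theorem~\ref{thm:uncond} avoids this obstacle because a recursive circuit can compute, and then reuse, a table of nearly quadratic size.
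\end{question}

\end{document}
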